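# A short proof of the finite-variance invariance principle for coalescing random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Garban and Sen proved that coalescing random walks on $\mathbb Z$ with centred, aperiodic, finite-variance steps converge to the coalescing Brownian flow in the tube topology. We give a short, self-contained proof. With high probability, every walk that enters a given tube quickly merges with one of finitely many walks whose starting points are fixed in advance. A shear of space-time turns this fact into convergence in the tube topology. A final section shows that the same argument gives their theorem on the Sierpinski gasket.

## 1. Introduction

### 1.1 The theorem

We use the definitions of [BGS], with $d=1$ until Section 7.

**Paths and tubes.** A *path* is a continuous map $\gamma:[s,\infty)\to\mathbb R^d$. Paths form a Polish space $\Pi$. Convergence means that the starting times converge and that the paths, extended to the past as constants, converge locally uniformly.

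A *tube* is a triple $T=([T],\partial_0T,\partial_1T)$. Here $[T]\subset\mathbb R^d\times[t_0,t_1]$, with $t_0<t_1$, is the image of $[0,1]^{d+1}$ under a homeomorphism $\varphi$, and
$$\partial_iT=\varphi([0,1]^d\times\{i\})\subset\mathbb R^d\times\{t_i\}.$$
The distance $d_{\mathcal T}$ between two tubes is the sum of the three Hausdorff distances. It makes the set $\mathcal T$ of tubes a separable metric space.

A path *crosses* $T$ if it starts by time $t_0$ and its graph over $[t_0,t_1]$ runs inside $[T]$ from $\partial_0T$ to $\partial_1T$. Let $\mathrm{Cr}(\zeta)$ be the set of tubes crossed by some path of a family $\zeta$.

Write $T'\le T$ if every path crossing $T$ crosses $T'$. Write $T'<T$ if this holds for all pairs in a neighbourhood of $(T',T)$. The space $\mathscr H$ consists of the closed sets $H\subset\mathcal T$ that are *hereditary*, meaning that $T'<T\in H$ implies $T'\in H$. Its topology is generated by the sets
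$$\{H:H\cap U\ne\emptyset\}\quad(U\subset\mathcal T\text{ open}),\qquad\{H:T\notin H\}\quad(T\in\mathcal T).\tag{1}$$

**The flow.** Let $z_j=(x_j,s_j)$, $j\ge1$, be a dense sequence in space-time. Let $Y_n$ follow an independent Brownian motion from $z_n$ until it first meets one of $Y_1,\dots,Y_{n-1}$, and follow that path afterwards. By induction, any two of these paths stay together once they meet. The *coalescing Brownian flow* is
$$\mathcal W=\overline{\mathrm{Cr}\{Y_1,Y_2,\dots\}}.$$
It is immediate from (1) that $\mathrm{Cr}\{Y_1,\dots,Y_n\}\to\mathcal W$.

**The walks.** Let $\xi$ be integer valued, with $\mathbb E\xi=0$ and $\mathbb E\xi^2=\sigma^2<\infty$. Assume that $\xi$ is *aperiodic*: the differences of its possible values generate $\mathbb Z$. (Otherwise neighbouring walks never meet.)

Attach independent copies $\xi_{x,k}$ of $\xi$ to the points of $\mathbb Z^2$. A walk at $(x,k)$ steps to $(x+\xi_{x,k},k+1)$. Start a walk from every point, interpolate linearly, and rescale to the lattice $\sigma^{-1}\eta\mathbb Z\times\eta^2\mathbb Z$. Call the resulting family of paths $\Gamma^\eta$, and put $\mathcal W^\eta=\mathrm{Cr}(\Gamma^\eta)$. Two walks *meet* when they occupy the same site at a lattice time.

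**Theorem** ([BGS, Theorems 3.1 and 4.1]). *The law of $\mathcal W$ does not depend on the sequence $(z_j)$, and $\mathcal W^\eta\to\mathcal W$ in law in $\mathscr H$ as $\eta\to0$.*

### 1.2 Previous work

The flow is due to Arratia [A] and to Tóth and Werner [TW]. Fontes, Isopi, Newman and Ravishankar [FINR] proved convergence of simple random walks in a stronger topology, on compact sets of paths. For general steps, convergence in that topology was proved under a fifth moment in [NRS] and under a $(3+\varepsilon)$-th moment in [BMSV]. The latter paper also shows that it fails if a moment of order less than $3$ is infinite. Norris and Turner [NT] treat non-crossing flows in another topology. See [SSS] for a survey.

The only proof of the theorem above that I know is the one in [BGS]. It uses:

- the Schramm–Smirnov compactness theorem [SS], with a convergence criterion based on "super-dense" families of special tubes;
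- a separate construction of the limit;
- convergence of finitely many walks, quoted from [NRS], and a hitting estimate, quoted from [Sp];
- uniform coming down from infinity, proved by removing one particle at a time;
- subsequential limits of the random positions of the surviving particles and, for several tubes, an auxiliary two-colour system of partially coalescing walks.

### 1.3 What is new

The contribution is a simpler proof, based on three points.

1. **Capture (Lemma 3).** We compare the whole system with finitely many of its own walks, started at deterministic points. The comparison takes place in a single realisation, so several tubes cost only a union bound. No limits of random starting points and no auxiliary particle system are needed.
2. **Shear (Lemma 4).** One explicit map handles all tubes. We need no special tubes, no continuity sets, and neither compactness nor metrisability of $\mathscr H$.
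3. **Comparison with a neighbour (Section 2).** Each estimate on the whole system comes from comparing a walk with the one next to it. This includes a maximal inequality for all walks started on a half-line.

On $\mathbb Z$ we quote only textbook results, chiefly Donsker's theorem, Doob's inequality and Skorokhod's representation theorem.

Several ideas are borrowed. Lemma 1(a) and its subadditivity step appear in [NRS, Lemma 2.2]; we replace the appeal to [Sp] by the classical last-visit decomposition. Counting survivors through neighbouring pairs is standard. Lemma 2 follows the idea of [BGS, Proposition 6.6]. Both [NRS] and [BGS] wait a short time to reduce the number of particles. The continuum analogue of capture is a known property of the Brownian web; see [NRSc, Section 7.1].

## 2. Random walk estimates

Let $S^x$ be the unscaled walk from $(x,0)$. The constants $c,C>0$ depend only on the law of $\xi$ and may change from line to line.

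**Lemma 1.** *For integers $n\ge1$ and real $L>0$:*

(a) $\ q_n(x):=\mathbb P(S^0_n\ne S^x_n)\le C|x|/\sqrt n$ *for all* $x\in\mathbb Z$;

(b) $\ \mathbb P(S^x_k\ge L\text{ for some }x\le0\text{ and }k\le n)\le C\sqrt n/L$.

*Proof.* (a) Let $D$ be the difference of two independent walks from $0$, and put $b_n=\mathbb P(D_1,\dots,D_n\ne0)$. For $k\le n$, Chebyshev's inequality gives $\mathbb P(|S^0_k|\le2\sigma\sqrt n)\ge3/4$. By Cauchy–Schwarz,
$$\mathbb P(D_k=0)=\sum_y\mathbb P(S^0_k=y)^2\ge c/\sqrt n.$$
Decomposing according to the last zero of $D$ up to time $n$ gives
$$1=\sum_{k=0}^n\mathbb P(D_k=0)\,b_{n-k}\ge c\sqrt n\,b_n.$$
Conditioning on the first step, we get $\mathbb P(D_1=x)\,q_n(x)\le b_{n+1}\le C/\sqrt n$.

A union bound and translation invariance give $q_n(x+y)\le q_n(x)+q_n(y)$. By aperiodicity, $1$ is a finite sum of possible values of the symmetric variable $D_1$. Hence $q_n(\pm1)\le C/\sqrt n$, and subadditivity gives (a).

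(b) Let $\tau_x$ be the meeting time of $S^x$ and $S^{x+1}$. Consider the largest $x\le0$ for which $S^x$ reaches $[L,\infty)$ by time $n$. Either $x=0$, or $S^x$ gets there before time $\tau_x$.

The martingale $(S^x_{k\wedge\tau_x}-x)_{k\le n}$ has final variance
$$\sigma^2\,\mathbb E[n\wedge\tau_x]=\sigma^2\sum_{k<n}q_k(1)\le C\sqrt n.$$
By Doob's inequality, the probability in (b) is therefore at most
$$\frac{\mathbb E|S^0_n|}{L}+\sum_{x<0}\frac{C\sqrt n}{(L-x)^2}\le\frac{(\sigma+C)\sqrt n}{L}.\qquad\square$$

We now rescale. Write $t^\eta$ for the last lattice time not exceeding $t$. Let $\Gamma^\eta_{s,K}$ be the set of paths in $\Gamma^\eta$ that start at time $s^\eta$ and satisfy $|\gamma(s)|\le K$. The following hold for all $s<u$ and all $K,\varepsilon>0$.

**(A) Nearby walks meet quickly.** For each $\delta>0$,
$$\lim_{r\to0}\limsup_{\eta\to0}\sup_{|x-y|\le r}\mathbb P(\text{the walks from sites }x,y\text{ do not meet within time }\delta)=0.$$

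**(B) No walk moves far at the start.**
$$\lim_{\delta\to0}\limsup_{\eta\to0}\mathbb P\big(\operatorname{diam}\gamma[s^\eta,s+\delta]>\varepsilon\text{ for some }\gamma\in\Gamma^\eta_{s,K}\big)=0.$$

**(C) Few walks survive.**
$$\lim_{M\to\infty}\limsup_{\eta\to0}\mathbb P\big(\#\{\gamma(u^\eta):\gamma\in\Gamma^\eta_{s,K}\}>M\big)=0.$$

For (A), Lemma 1(a) gives the bound $Cr/\sqrt\delta$. Note that (A) also applies to two independent walks, since their meeting time has the same law.

For (B), the range of an offending path contains two consecutive intervals of the form
$$I=[i\varepsilon/3,(i+1)\varepsilon/3]\subset[-K-\varepsilon,K+\varepsilon],\qquad i\in\mathbb Z.$$
So the path starts on one side of some such $I$ and reaches the other side. There are finitely many $I$. For each of them, Lemma 1(b) and its mirror image bound the probability that any path does this by $C\sqrt\delta/\varepsilon$, once $\eta^2\le\delta$.

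For (C), property (B) shows that, with probability tending to $1$, all paths of $\Gamma^\eta_{s,K}$ start in $[-K-1,K+1]$. The number of sites occupied at time $u^\eta$ by the walks from this interval is at most one plus the number of neighbouring pairs that have not met. By Lemma 1(a), its mean is at most $1+C(K+1)/\sqrt{u^\eta-s^\eta}$. Markov's inequality gives (C).

## 3. Finitely many walks

Let $Y^\eta_j\in\Gamma^\eta$ be the walk started at time $s_j^\eta$ from a site nearest to $x_j$. The next lemma does not use density of $(z_j)$.

**Lemma 2.** *For every $n$, $(Y^\eta_1,\dots,Y^\eta_n)\to(Y_1,\dots,Y_n)$ in law in $\Pi^n$.*

*Proof.* We use induction on $n$; the case $n=1$ is Donsker's theorem. It suffices to prove convergence along some subsequence of any given sequence $\eta\to0$.

Until it meets one of $Y^\eta_1,\dots,Y^\eta_{n-1}$, the walk $Y^\eta_n$ uses fresh step variables. We can therefore build it from an independent walk $X^\eta$, just as $Y_n$ is built from an independent Brownian motion $X$. By the induction hypothesis and the theorems of Donsker and Skorokhod, we may assume that
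$$(Y^\eta_1,\dots,Y^\eta_{n-1},X^\eta)\to(Y_1,\dots,Y_{n-1},X)\quad\text{a.s.}$$

For $i<n$, let $\tau_i^\eta$ be the meeting time of $X^\eta$ and $Y^\eta_i$, and let $\tau_i$ be that of $X$ and $Y_i$. We claim that $\tau^\eta_i\to\tau_i$ in probability in $(-\infty,\infty]$.

Locally uniform convergence gives $\liminf\tau^\eta_i\ge\tau_i$. For the other direction, let $\rho^\eta$ be the first lattice time at which $X^\eta$ and $Y^\eta_i$ have both started and are within distance $r$. Almost surely $\rho^\eta\le\tau_i$ for all small $\eta$. Hence, for $\delta>0$,
$$\limsup_{\eta\to0}\mathbb P(\tau^\eta_i>\tau_i+\delta)\le\limsup_{\eta\to0}\mathbb P(\tau^\eta_i>\rho^\eta+\delta).$$
The paths $X^\eta$ and $Y^\eta_i$ are independent random walks. By the strong Markov property at $\rho^\eta$ and (A), the right side tends to $0$ as $r\to0$. This proves the claim.

Pass to a subsequence along which all the $\tau^\eta_i$ converge a.s. For small $\eta$, any index minimising $\tau^\eta_i$ also minimises $\tau_i$. If the minimum of the $\tau_i$ is finite, all paths $Y_i$ that attain it coincide from that time on. If it is infinite, then $Y_n=X$. In both cases $Y^\eta_n\to Y_n$ a.s. $\square$

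**The coupling.** Fix a sequence $\eta\to0$. By Lemma 2 and Skorokhod's theorem in $\Pi^{\mathbb N}$, we may assume that
$$Y^\eta_j\to Y_j\quad\text{a.s., for every }j.\tag{2}$$
We put all of $\Gamma^\eta$ on this probability space by sampling its step variables from their conditional law given $(Y^\eta_j)_{j\ge1}$.

## 4. Finitely many walks capture the others

**Lemma 3.** *Let $s\in\mathbb R$, $K>0$ and $0<\varepsilon<1$. There are $\delta\in(0,\varepsilon)$ and a finite deterministic set $J\subset\{j:s_j<s+\delta\}$ with the following property. For all small $\eta$, with probability at least $1-4\varepsilon$, every $\gamma\in\Gamma^\eta_{s,K}$ satisfies*

(i) $\ \operatorname{diam}\gamma[s,s+2\delta]\le\varepsilon$;

(ii) $\ \gamma=Y^\eta_j$ *on* $[s+\delta,\infty)$ *for some* $j\in J$.

*Proof.* We make four choices in order. Each bound holds for all small $\eta$.

1. By (B), choose $\delta<\varepsilon$ so that (i) fails with probability at most $\varepsilon$. Put $u=s+\delta/2$ and $\Xi=\{\gamma(u^\eta):\gamma\in\Gamma^\eta_{s,K}\}$. When (i) holds, $\Xi$ lies in the ball $\{|x|\le K+1\}$.

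2. By (C), choose $M$ so that $\mathbb P(\#\Xi>M)\le\varepsilon$.

3. By (A), choose $r$ so that two walks at distance at most $r$ fail to meet within time $\delta/2$ with probability at most $\varepsilon/M$.

4. Take a finite $(r/2)$-net $F$ of the ball. For each $x\in F$, choose an index $j$ with $s_j<u$ and with $z_j$ so close to $(x,u)$ that
$$\mathbb P(|Y_j(u)-x|\ge r/2)<\varepsilon/\#F.$$
This is possible because $(z_j)$ is dense and $Y_j$ is a Brownian motion from $z_j$. Let $J$ be the set of chosen indices. By (2), with probability at least $1-\varepsilon$, every point of the ball is within $r$ of some $Y^\eta_j(u^\eta)$ with $j\in J$.

Let $E$ be the event that $\#\Xi\le M$ and each site of $\Xi$ is within $r$ of some $Y^\eta_j(u^\eta)$ with $j\in J$. With probability at least $1-3\varepsilon$, both (i) and $E$ hold.

Condition on the steps taken before time $u^\eta$. They determine $E$, $\Xi$ and the positions $Y_j^\eta(u^\eta)$, and they are independent of the later steps. On $E$, the walk from each site of $\Xi$ meets a nearby $Y^\eta_j$ by time $s+\delta$, except with conditional probability $\varepsilon/M$. A union bound over $\Xi$ finishes the proof. $\square$

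## 5. From paths to tubes

**Lemma 4 (shear).** *Let $\gamma$ cross a tube $T$ with times $t_0<t_1$. Let $0<\delta\le\varepsilon$ with $2\delta<t_1-t_0$, and suppose that $\operatorname{diam}\gamma[t_0,t_0+2\delta]\le\varepsilon$. If a path $\gamma'$ is defined and within $\varepsilon$ of $\gamma$ on $[t_0+\delta,t_1]$, then $\gamma'$ crosses a tube $T'$ with $d_{\mathcal T}(T,T')\le9\varepsilon$.*

*Proof.* The function $\lambda(t)=\max\{t,\ \delta+(t_0+t)/2\}$ is an increasing homeomorphism from $[t_0,t_1]$ onto $[t_0+\delta,t_1]$. It is the identity from $t_0+2\delta$ on. Define
$$\Phi(x,t)=\big(x-\gamma(t)+\gamma'(\lambda(t)),\ \lambda(t)\big).$$
This is a homeomorphism from $\mathbb R^d\times[t_0,t_1]$ onto $\mathbb R^d\times[t_0+\delta,t_1]$. It maps time slices to time slices, and the graph of $\gamma$ to the graph of $\gamma'$. So $T'=\Phi(T)$ is a tube crossed by $\gamma'$. Since
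$$|\gamma'(\lambda(t))-\gamma(\lambda(t))|\le\varepsilon,\qquad|\gamma(\lambda(t))-\gamma(t)|\le\varepsilon,\qquad|\lambda(t)-t|\le\delta,$$
the map $\Phi$ moves no point by more than $3\varepsilon$. Each of the three Hausdorff distances is therefore at most $3\varepsilon$. $\square$

For completeness we also check some routine facts about the state space.

**Lemma 5.**

(a) *For open $U\subset\mathcal T$, the set $\Pi_U$ of paths that cross some tube of $U$ is open.*

(b) *Every open subset of $\mathscr H$ is a countable union of basic sets, that is, of finite intersections of sets (1).*

(c) *$\mathcal W$ and $\mathcal W^\eta$ are random elements of $\mathscr H$.*

*Proof.* (a) If $\gamma$ crosses $T\in U$, apply Lemma 4, choosing first $\varepsilon$ and then $\delta$ small.

(b) Let $\mathcal N$ be the countable family of finite intersections of sets $\{H\cap U\ne\emptyset\}$ and $\{H\cap U=\emptyset\}$, with $U$ in a countable base of $\mathcal T$. Since each $H$ is closed, every basic set is a union of members of $\mathcal N$. Let $O$ be open. For each member of $\mathcal N$ that lies in a basic subset of $O$, pick one such subset. The sets picked cover $O$.

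(c) If $T'<T\in\overline{\mathrm{Cr}(\zeta)}$, then $T'\le T''$ for some $T''\in\mathrm{Cr}(\zeta)$, so $T'\in\mathrm{Cr}(\zeta)$. Hence $\mathcal W$ and $\mathcal W^\eta$ are hereditary.

Since $\mathbb E|\xi|<\infty$, the Borel–Cantelli lemma shows that a.s. each bounded set meets only finitely many interpolated steps. So if tubes $T_k\in\mathcal W^\eta$ converge to $T$, a single path crosses infinitely many $T_k$. By continuity it crosses $T$. Thus $\mathcal W^\eta$ is a.s. closed.

Finally, $\mathcal W$ meets $U$ exactly when some $Y_j$ lies in $\Pi_U$, and $T\notin\mathcal W$ exactly when $\mathcal W$ misses some ball of rational radius about $T$. Measurability now follows from (a) and (b). The same applies to $\mathcal W^\eta$. $\square$

## 6. Proof of the theorem

**Convergence.** We show that, under the coupling (2), every open $O\subset\mathscr H$ satisfies
$$\mathbb P(\mathcal W\in O,\ \mathcal W^\eta\notin O)\to0.\tag{3}$$
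This gives $\liminf\mathbb P(\mathcal W^\eta\in O)\ge\mathbb P(\mathcal W\in O)$ for all open $O$, and hence convergence in law. Property (3) is preserved by finite intersections and countable unions. By Lemma 5(b), we need only check it for the two kinds of sets in (1).

*First kind.* If $\mathcal W$ meets the open set $U$, then some $Y_j$ lies in the open set $\Pi_U$. By (2), so does $Y^\eta_j$ for all small $\eta$, and then $\mathcal W^\eta$ meets $U$.

*Second kind.* Fix a tube $T$ with times $t_0<t_1$, and choose $K$ so that $|x|\le K$ on its lower face. Apply Lemma 3 with $s=t_0$ and $\varepsilon<\min\{1,(t_1-t_0)/2\}$. By (2), with probability at least $1-4\varepsilon-o(1)$, its conclusion holds and also
$$|Y^\eta_j-Y_j|\le\varepsilon\quad\text{on }[t_0+\delta,t_1],\text{ for all }j\in J.$$
Suppose that this happens and that $T\in\mathcal W^\eta$. Then some $\gamma\in\Gamma^\eta_{t_0,K}$ crosses $T$, and Lemma 4 applies with $\gamma'=Y_j$ for some $j\in J$. So $d_{\mathcal T}(T,\mathcal W)\le9\varepsilon$. Since $\mathcal W$ is closed,
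$$\limsup_{\eta\to0}\mathbb P(T\notin\mathcal W,\ T\in\mathcal W^\eta)\le4\varepsilon+\mathbb P\big(0<d_{\mathcal T}(T,\mathcal W)\le9\varepsilon\big).$$
The right side tends to $0$ with $\varepsilon$. This proves (3).

**Independence of the dense sequence.** Let $z'_j=(x'_j,s'_j)$ be another dense sequence, and form the coupling (2) for $z_1,z'_1,z_2,z'_2,\dots$. By Lemma 2, applied to each sequence separately, the limiting families $(Y_j)$ and $(Y'_j)$ have the laws that define the two flows $\mathcal W$ and $\mathcal W'$.

Fix $i$. Apply Lemma 3 for the sequence $(z_j)$, with $s=s'_i$ and $K=|x'_i|+1$. With probability at least $1-4\varepsilon$, its conclusion holds for infinitely many $\eta$. Since $J$ is finite, $Y'_i$ then coincides with some $Y_j$ on $[s'_i+\varepsilon,\infty)$. This last event shrinks as $\varepsilon$ decreases, so it has probability $1$ for every $\varepsilon>0$.

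By Lemma 4, every tube crossed by $Y'_i$ therefore lies in the closed set $\mathcal W$. Hence $\mathcal W'\subset\mathcal W$ a.s., and by symmetry $\mathcal W'=\mathcal W$. $\blacksquare$

**Remark.** The map $\Phi$ is uniformly close to the identity. The proof is therefore unchanged if tubes are compared by the uniform distance between parametrisations, as quads are in [SS].

## 7. The Sierpinski gasket

The proof of the main theorem is complete. We now show that it also yields the other invariance principle of [BGS].

Let $G\subset\mathbb R^2$ be the infinite Sierpinski gasket, and let $G_m$ be its usual approximating graph of mesh $\eta=2^{-m}$. Let $\Gamma^\eta$ consist of coalescing simple random walks from all points of $G_m\times5^{-m}\mathbb Z$. Define $\mathcal W$ using Brownian motions on $G$, started from a dense sequence in $G\times\mathbb R$.

**Theorem′** ([BGS, Theorems 5.1 and 6.1]). *The theorem also holds in this setting.*

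Like [BGS], we use two known facts about a single walk. Put $\alpha=\log_23$ and $\beta=\log_25$.

- If vertices $x_m\in G_m$ converge to $x$, the rescaled walk from $x_m$ converges in law to Brownian motion on $G$ from $x$ [BP].
- The walk $S$ on $G_0$ has transition probabilities satisfying the following bounds ([J]; see also [Ba]):
$$p_n(x,y)\le Cn^{-\alpha/\beta}\exp\!\big(-c(|x-y|^\beta/n)^{1/(\beta-1)}\big)\qquad(n\ge1),$$
$$p_n(x,y)\ge cn^{-\alpha/\beta}\qquad\big(n\ge C(1+|x-y|^\beta)\big).$$

*Proof.* Sections 3–6 do not use the order of the real line. They apply unchanged, with balls taken in $G$, once we verify (A)–(C). Constants may now depend on $K$.

*Displacement.* A ball of radius $R\ge1$ contains at most $CR^\alpha$ vertices of $G_0$. Summing the upper bound therefore gives $\mathbb E|S_n-S_0|^\beta\le Cn$. If the walk first moves by $L$ at a time $\tau\le n$, then $|S_n-S_0|\ge L/2$ or $|S_n-S_\tau|\ge L/2$. The strong Markov property and rescaling give, for lattice times $t>0$,
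$$\mathbb P(\text{a given walk moves by at least }r\text{ within time }t)\le Ct/r^\beta.\tag{4}$$
This bound passes to Brownian motion, which justifies step 4 of Lemma 3.

*Meeting.* All degrees are $2$ or $4$. By reversibility, independent walks on $G_0$ from $x$ and $y$ coincide at time $n$ with probability within a factor $2$ of $p_{2n}(x,y)$.

Suppose $|x-y|\le2^i$ with $i\ge0$, and put $n=\ell5^i$, where $\ell$ is a large fixed integer. The expected number of coincidences up to time $n$ is at least $cn^{1-\alpha/\beta}$. Given that there is one, it is at most $Cn^{1-\alpha/\beta}$, by the strong Markov property. So there is $\theta\in(0,1)$ such that, for $0\le k\le m$,
$$\mathbb P(\text{two given walks at distance}\le2^{-k}\text{ meet within time }\ell5^{-k})\ge\theta.\tag{5}$$

*Property (A).* Let $f(r,\delta)$ be the $\limsup$ in (A), and let $g(\delta)=\lim_{r\to0}f(r,\delta)$. Run two walks for time $\ell5^{-k}\le\delta/2$ and apply (4) and (5). This gives, for $2^{-k}\le r/2$,
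$$f(2^{-k},\delta)\le(1-\theta)f(r,\delta/2)+C5^{-k}r^{-\beta}.$$
Let $k\to\infty$ and then $r\to0$. We obtain $g(\delta)\le(1-\theta)g(\delta/2)$ for all $\delta$. Since $g\le1$, it follows that $g=0$.

*Properties (B) and (C).* We use a first-moment version of the pigeonhole argument of [EMS] and [BGS]. Shift time so that $s^\eta=0$. The paths of $\Gamma^\eta_{s,K}$ start in the ball of radius $K+1$. Among all walks started at time $0$ in this ball, call a walk *alive* until it leaves the ball of radius $K+2$. Let $N(t)$ be the number of sites occupied by living walks at the lattice time $t$.

There is $a=a(K)$ such that $N(0)\le a3^m$ and, for each $k\ge0$, the larger ball splits into at most $a3^k$ cells of diameter at most $2^{-k}$. At time $t$, choose a leader among the living walks in each occupied cell. By (5), each other living walk meets its leader within time $\ell5^{-k}$ with probability at least $\theta$. Hence, for $0\le k\le m$,
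$$\mathbb EN(t+\ell5^{-k})\le(1-\theta)\,\mathbb EN(t)+a3^k.$$
Fix an integer $h$ with $(1-\theta)^h\le1/6$. Put $v_{m+1}=0$ and $v_k=v_{k+1}+h\ell5^{-k}$. Iterating $h$ times gives $\mathbb EN(v_k)\le\mathbb EN(v_{k+1})/6+a3^k/\theta$. By downward induction,
$$\mathbb EN(v_k)\le2a3^k/\theta.\tag{6}$$

Let $\kappa=(4/5)^{1/\beta}<1$. By (4) and (6), the probability that some walk alive at time $v_{k+1}$ moves by at least $\kappa^k$ during $[v_{k+1},v_k]$ is at most
$$C3^k5^{-k}\kappa^{-\beta k}=C(3/4)^k.$$
Take $i$ so large that $\sum_{k\ge i}\kappa^k\le\min\{1,\varepsilon/2\}$, and let $m\ge i$. Outside an event of probability $C(3/4)^i$, all the walks stay alive and move by at most $\varepsilon/2$ up to time $v_i$.

Since $v_i\ge5^{-i}$ and $i$ is arbitrarily large, this proves (B). Also $v_i\le2h\ell5^{-i}$, and the number of occupied sites never increases. So (6) and Markov's inequality prove (C). $\blacksquare$
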